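\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\ket[1]{\lvert #1\rangle}
\newcommand\bra[1]{\langle #1\rvert}
\newcommand\F{\mathbb F_2}
\newcommand\CZ{\operatorname{CZ}}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}

\begin{document}
\title[Working qubits halve the cost of graph states]
{Working Qubits Halve the Cost of Preparing Almost All Graph States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, with $s$ working qubits, every $n$-qubit graph state can be
prepared by $(1+o(1))n^2/(2\log_2\min\{n+s,n^2\})$ two-qubit Clifford gates,
and that almost all graph states need this many, even with adaptive
measurements. So working qubits save a factor of $2+o(1)$ for almost all
graphs; it was open whether they ever save a gate. We also determine the
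corresponding trade-off for Clifford operators, and we prove that every
$n$-vertex graph is a pivot-minor of a graph with
$(1/4+o(1))n^2/\log_2 n$ edges, which is best possible. In addition, we
improve the bound $O(rn)$ for graphs of rank-width $r$ to $O(rn/\log r)$, and
to $O(r^\varepsilon n)$ with working qubits when $n$ is large compared to $r$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
CZ-distance and CZ-complexity are two graph parameters counting the two-qubit
Clifford gates needed to prepare the graph state of a graph. The CZ-distance
$\CZ(G)$, introduced by Davies and Jena~\cite{DJ}, allows only the qubits of
the state itself. The CZ-complexity $\Gamma(G)$, introduced by Kumabe, Mori
and Yoshimura~\cite{KMY}, also allows working qubits and measurements. For
both parameters, the maximum over $n$-vertex graphs is $\Theta(n^2/\log n)$,
by the method of Patel, Markov and Hayes~\cite{PMH}. Aaronson and
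Gottesman~\cite{AG} obtained the same order for all Clifford operators.

It has been open how much working qubits can help. Davies and Jena~\cite{DJ}
conjectured that the two parameters are within a constant factor of each other.
Kumabe, Mori and Yoshimura~\cite{KMY} also raised this question, and they pointed
out that they had no example in which working qubits reduce the number of gates
at all.

Our main result is that working qubits help for almost all graphs, and it
tells exactly how much. With $s$ working qubits, both the maximum and the typical
cost of an $n$-vertex graph are
\[
(1+o(1))\,\frac{n^2}{2\log_2\min\{n+s,n^2\}}.
\]
Thus $n^\alpha$ working qubits save a factor of $\alpha+o(1)$ for
$1\le\alpha\le2$, and further working qubits do not change the leading term.
The upper bound uses no measurements, while the lower bound allows adaptive
measurements and arbitrary two-qubit Clifford gates. So the saving is due to
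the working qubits alone.

It follows that $\CZ(G)=(2+o(1))\Gamma(G)$ for almost all graphs $G$. This
proves the conjecture of Davies and Jena for almost all graphs and shows that
its constant is at least $2$. We do not decide whether the conjecture holds for
every graph. It also follows that adding isolated vertices can reduce the
CZ-distance by a factor of $2-o(1)$. Hence CZ-distance is neither monotone
under taking vertex-minors nor additive over disjoint unions.

We obtain equally sharp bounds for Clifford operators and for the number of
edges in a graph containing a given graph as a pivot-minor. For graphs of
rank-width at most $r$, we improve the bound $O(rn)$ of~\cite{KMY}. The bounds
are collected in Table~\ref{table}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & no working qubits & any number of working qubits\\
\hline
graph states & $(\frac12+o(1))\,n^2/\log n$ & $(\frac14+o(1))\,n^2/\log n$\\
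Clifford operators & $(2+o(1))\,n^2/\log n$ & $(1+o(1))\,n^2/\log n$\\
\hline
rank-width $\le r$ & $O(rn/\log r)$ &
 $O(rn/\min\{r,\sqrt{\log n}\}^{1-\varepsilon})$\\
\hline
\end{tabular}
\end{center}
\caption{Numbers of two-qubit gates. The first two rows are sharp.}
\label{table}
\end{table}

For the upper bound, we write a bilinear form as a short sum of products of
linear forms, called an expansion, and we store these linear forms in working
qubits. The expansions adapt the constructions of Lupanov~\cite{Lupanov} and
Nechiporuk~\cite{Nechiporuk} for rectifier networks, whose sizes also differ
by a factor of $2$. For the lower bound, we count circuits up to reordering
gates on disjoint qubits. Christofides~\cite{Christofides} used a reordering
argument to show that the bound $(1+o(1))n^2/\log n$ of Andr\'en, Hellstr\"om
and Markstr\"om~\cite{AHM} for reducing a binary matrix by row operations is
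sharp. That is the analogue, for CNOT circuits, of our case $s=0$.

Section~\ref{sec:prelim} fixes the model and recalls the graph operations that
we need. Expansions and the three sharp bounds are the subject of
Section~\ref{sec:main}. Section~\ref{sec:rw} deals with graphs of small
rank-width.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple, logarithms have base $2$, and matrices and forms
are over $\F$, except for operators on qubits. We write $A(G)$ for the adjacency
matrix of a graph $G$, and $G+sK_1$ for the graph obtained by adding $s$
isolated vertices to $G$. The submatrix of $M$ with rows $X$ and columns $Y$ is
$M[X,Y]$, and $M[X]=M[X,X]$.

\subsection*{Graph states and Clifford operators.}
For a graph $G=(V,E)$, let $q_G(x)=\sum_{uv\in E}x_ux_v$. The \emph{graph state}
of $G$ is
\[
\ket G=2^{-\abs V/2}\sum_{x\in\F^V}(-1)^{q_G(x)}\ket x .
\]
For a polynomial $q$, the \emph{phase} of $q$ is the operator
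$\ket x\mapsto(-1)^{q(x)}\ket x$. A \emph{CZ gate} is the phase of $x_ux_v$ for
distinct $u$ and $v$. A \emph{CNOT gate} adds $x_u$ to $x_v$. It is a CZ gate
conjugated by a Hadamard gate on $v$, and so we count it as one CZ gate.

A \emph{Clifford operator} is a product of Hadamard gates, gates
$\operatorname{diag}(1,i)$ and CZ gates, considered up to a scalar. It permutes
the Pauli operators $X^aZ^b$ by conjugation, up to scalars, and the induced map on
vectors $(a,b)\in\F^{2n}$ is a symplectic matrix. This matrix determines the
Clifford operator up to a Pauli operator, and every symplectic matrix occurs;
see~\cite{AG}. So the number of Clifford operators on $n$ qubits is at least
$2^{n^2}\prod_{i=1}^n(4^i-1)\ge2^{2n^2}$.

\subsection*{CZ-distance and CZ-complexity.}
A \emph{circuit} applies one-qubit and two-qubit Clifford gates and measures
qubits in the computational basis. Each step may depend on the earlier
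outcomes, and measured qubits may be used again. Fixing all outcomes gives a
\emph{branch}, whose \emph{operator} is the product of its gates and
projections. The \emph{cost} of a circuit is the maximum number of two-qubit
gates in a branch.

A circuit on $n+s$ qubits \emph{prepares} $\ket G$ with $s$ \emph{working
qubits} if the operator of each branch maps $\ket{0^{n+s}}$ to
$\ket G\otimes\ket\phi$. It \emph{implements} a Clifford operator $W$ if the
operator of each branch maps $\ket\psi\otimes\ket{0^s}$ to
$W\ket\psi\otimes\ket\phi$ for all $\ket\psi$. In both cases the vector
$\ket\phi$ depends only on the branch, and it is nonzero for some branch.

Let $\Gamma_s(G)$ be the minimum cost of preparing $\ket G$ with $s$ working
qubits. The \emph{CZ-complexity} of $G$ is $\Gamma(G)=\min_s\Gamma_s(G)$. The
\emph{CZ-distance} $\CZ(G)$ is the minimum cost of preparing $\ket G$ by
one-qubit Clifford gates and CZ gates, with no measurements and no working
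qubits. Clearly
\[
\Gamma(G)\le\Gamma_s(G)\le\CZ(G+sK_1)\le\abs{E(G)}.
\]

\subsection*{Vertex-minors and pivot-minors.}
Let $G*v$ be the graph obtained from $G$ by complementing the subgraph induced on
the neighbors of $v$. \emph{Vertex-minors} are obtained by these operations and
vertex deletions. \emph{Pivot-minors} are obtained by vertex deletions and the
operations $G\mapsto G*u*v*u$ for edges $uv$. If $G$ is a vertex-minor of $H$,
then $\Gamma(G)\le\Gamma(H)$~\cite{KMY}.

Let $H$ be a graph with adjacency matrix $A$, and let $(V,Z)$ be a partition
of $V(H)$ such that $A[Z]$ is nonsingular. We write $H/Z$ for the graph on $V$
whose adjacency matrix is the Schur complement $A[V]+A[V,Z]A[Z]^{-1}A[Z,V]$.
Then $H/Z$ is a pivot-minor of $H$, and $(H/Z)/Z'=H/(Z\cup Z')$ whenever the
left side is defined; see~\cite[Section~2]{KO}. As in the rank-expansion of Kwon
and Oum~\cite{KO}, we will represent a linear form by an edge which is then
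pivoted.

\begin{LEM}\label{lem:pivot}
Let $(V,T',T)$ be a partition of the vertex set of a graph $H$. Suppose that $T'$
is independent and that the edges between $T'$ and $T$ form a perfect matching,
by which we identify their index sets. Let $P=A(H)[V,T']$, $Q=A(H)[V,T]$ and
$B=A(H)[T]$. Then
\[
A(H/(T'\cup T))=A(H)[V]+PBP^t+PQ^t+QP^t .
\]
\end{LEM}
\begin{proof}
The inverse of
$A(H)[T'\cup T]=\left(\begin{smallmatrix}0&I\\I&B\end{smallmatrix}\right)$ is
$\left(\begin{smallmatrix}B&I\\I&0\end{smallmatrix}\right)$.
\end{proof}

\subsection*{Rank-width.}
A \emph{rank-decomposition} of $G$ is a tree whose leaves are the vertices of
$G$ and whose other nodes have degree $3$. Each edge of the tree splits $V(G)$
into two sets $X$ and $Y$. The graph has \emph{rank-width} at most $r$ if it has
at most one vertex, or it has a rank-decomposition in which all the resulting
matrices $A(G)[X,Y]$ have rank at most $r$~\cite{OS}. This property is inherited
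by induced subgraphs.

\section{Expansions and circuits with working qubits}\label{sec:main}
In this section, $n$ is sufficiently large, all implied constants are absolute,
and
\[
\eta=\frac{\log\log n}{\log n},\qquad L=L(n,s)=\log\min\{n+s,n^2\}.
\]
By \emph{almost all} we mean all but a fraction of at most $2^{-n}$ of the graphs
on a fixed set of $n$ vertices, or of the Clifford operators on $n$ qubits.

\begin{THM}\label{thm:main1}
For every $n$-vertex graph $G$ and every $s\ge0$,
\[
\Gamma_s(G)\le\CZ(G+sK_1)\le(1+O(\eta))\frac{n^2}{2L}.
\]
Almost all graphs $G$ satisfy $\Gamma_s(G)\ge(1-\eta)n^2/(2L)$ for every
$s\ge0$. In particular, for almost all graphs, both $\CZ(G)$ and $\Gamma_0(G)$
are $(2+O(\eta))\Gamma(G)$.
\end{THM}

A Clifford operator costs four times as much.

\begin{THM}\label{thm:main2}
For every $s\ge0$, every Clifford operator on $n$ qubits can be implemented with
$s$ working qubits by one-qubit Clifford gates and at most $(1+O(\eta))2n^2/L$
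CZ gates. For almost all Clifford operators and every $s\ge0$, every
implementation with $s$ working qubits has cost at least $(1-\eta)2n^2/L$.
\end{THM}

When the number of working qubits is not restricted, we can attain the bound
by preparing a larger graph state edge by edge and then measuring it.

\begin{THM}\label{thm:main3}
Every $n$-vertex graph is a pivot-minor of a graph with at most
$(1+O(\eta))n^2/(4\log n)$ edges. Almost all $n$-vertex graphs are not
vertex-minors of any graph with fewer than $(1-\eta)n^2/(4\log n)$ edges.
\end{THM}

\subsection{Construction of an expansion.}
Let $x$ and $y$ be disjoint tuples of variables. An \emph{expansion} of a
bilinear form $x^tMy$ is a set $F$ of pairs $(f,g)$ of nonzero linear forms such
that
\[
x^tMy=\sum_{(f,g)\in F}f(x)g(y).
\]
The \emph{weight} of a linear form is the number of variables in it. The
\emph{weight} of $F$ is the sum of the weights of the distinct forms occurring in
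$F$; a form occurring in many pairs is counted only once.

In the next two statements, $m$ is sufficiently large, $\ell=\log m$, and $M$ is
a matrix with at most $m$ rows and at most $m$ columns. We start with Lupanov's
decomposition~\cite{Lupanov}.

\begin{LEM}\label{lem:lupanov}
There are a set $\mathcal G$ of $O(m^2/\ell^5)$ linear forms in $y$, each of
weight at most $\ell$, and an expansion $E$ of $x^tMy$ such that every pair in
$E$ has the form $(x_i,g)$ with $g\in\mathcal G$, and
$\abs E\le(1+O(\frac{\log\ell}{\ell}))m^2/\ell$.
\end{LEM}
\begin{proof}
Let $b=\lfloor\ell-4\log\ell\rfloor$, and partition the variables of $y$ into at
most $\lceil m/b\rceil$ groups of size at most $b$. Let $\mathcal G$ be the set of
nonzero linear forms whose variables lie in one group. As $2^b\le m/\ell^4$, we
have $\abs{\mathcal G}\le\lceil m/b\rceil2^b=O(m^2/\ell^5)$. The coefficient of
$x_i$ in $x^tMy$ is a sum of members of $\mathcal G$, at most one for each group.
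This gives an expansion with at most $m\lceil m/b\rceil$ pairs.
\end{proof}

We now halve the number of pairs while keeping the weight negligible. Sharing
terms between rows to gain this factor is an idea of
Nechiporuk~\cite{Nechiporuk}.

\begin{PROP}\label{prop:expansion}
The form $x^tMy$ has an expansion $F$ of weight $O(m^2/\ell^2)$ such that
$\abs F\le(1+O(\frac{\log\ell}{\ell}))m^2/(2\ell)$.
\end{PROP}
\begin{proof}
Take $\mathcal G$ and $E$ from Lemma~\ref{lem:lupanov}. We regard $E$ as the
edge set of a bipartite graph between the variables $x_i$ and $\mathcal G$. As
long as two distinct variables $x_i$ and $x_j$ have at least $\ell$ common
neighbors, we perform the following step. For every common neighbor $g$, we
delete the edges $(x_i,g)$ and $(x_j,g)$ and record the pair $(x_i+x_j,g)$. Let
$E_0$ be the set of edges left at the end, and let $F$ consist of $E_0$ and the
recorded pairs. No pair is recorded twice, and so $F$ is an expansion with
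$\abs F\le\abs E/2+\abs{E_0}$.

Each step deletes at least $2\ell$ edges and creates one new form, of weight $2$.
Hence the weight of $F$ is at most
$m+\abs E/\ell+\ell\abs{\mathcal G}=O(m^2/\ell^2)$.

It remains to bound $\abs{E_0}$. Let $d_g$ be the degree of $g\in\mathcal G$ in
$E_0$. Any two variables have fewer than $\ell$ common neighbors in $E_0$, and
therefore $\sum_gd_g(d_g-1)\le\ell m^2$. By the Cauchy--Schwarz inequality,
\[
\abs{E_0}\le\abs{\mathcal G}+\sum_{g:\,d_g\ge1}(d_g-1)
\le\abs{\mathcal G}+\sqrt{\abs{\mathcal G}\,\ell m^2}=O(m^2/\ell^2).\qedhere
\]
\end{proof}

\subsection{An expansion gives a short circuit.}
We will cut the set of qubits into blocks, with the block size chosen so that
the forms of one expansion fit into the working qubits.

\begin{PROP}\label{prop:block}
For every $s\ge0$, there is a positive integer $m\le n/\log^2n$ with the
following property. If $x$ and $y$ are disjoint tuples of at most $m$ qubits each,
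then the phase of any form $x^tMy$ can be implemented by at most
$(1+O(\eta))m^2/L$ CNOT and CZ gates, using at most $s$ working qubits and
returning them to $\ket0$.
\end{PROP}
\begin{proof}
First suppose that $s\le n$. Let $m=\lfloor n/\log^2n\rfloor$ and $\ell=\log m$,
so that $\ell=L-O(\log\log n)$. Take $\mathcal G$ and $E$ from
Lemma~\ref{lem:lupanov}, and treat the forms $g\in\mathcal G$ one at a time. We
choose a variable $y_j$ of $g$ and add the other variables of $g$ to it by CNOT
gates, so that this qubit holds $g(y)$. We apply a CZ gate between this qubit and
each $x_i$ with $(x_i,g)\in E$, and then we undo the CNOT gates. Altogether this
implements the phase of $x^tMy$ with no working qubits, and the number of gates is
at most
\[
\abs E+2\ell\abs{\mathcal G}\le(1+O(\eta))m^2/L.
\]

Now suppose that $s>n$. Let $m=\lfloor\min\{\sqrt s,n\}/\log^2n\rfloor$ and
$\ell=\log m$. Since $L$ differs from $\log\min\{s,n^2\}$ by at most $1$, we have
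$2\ell=L-O(\log\log n)$. Take $F$ from Proposition~\ref{prop:expansion}, and let
$w$ be its weight. At most $w\le m^2\le s$ forms occur in $F$. By $w$ CNOT gates,
we write each of them into its own working qubit. For each $(f,g)\in F$, we apply
a CZ gate between the qubits holding $f(x)$ and $g(y)$. Finally we undo the CNOT
gates. This implements the phase of $x^tMy$, and the number of gates is
\[
\abs F+2w\le(1+O(\eta))m^2/L.\qedhere
\]
\end{proof}

\subsection{There are few short circuits.}
A two-qubit gate on $N$ qubits can be placed in about $N^2$ ways, and counting in
this way would lose a factor of $2$. The next proposition shows that each gate
effectively has only $O(N)$ choices. Its proof uses the normal form of Cartier
and Foata~\cite{CF}.

\begin{PROP}\label{prop:count}
There is a constant $c$ such that, up to scalars, at most $c^N(cN)^t$ nonzero
operators arise from branches on $N$ qubits having at most $t$ two-qubit gates.
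\end{PROP}
\begin{proof}
Up to a scalar, a nonzero product of Clifford gates and measurement projections
on one qubit is either a Clifford gate or an operator $\ket\phi\bra\psi$, where
$\ket\phi$ and $\ket\psi$ are among the six one-qubit stabilizer states. Let
$c_1$ be the number of such products.

In a branch, we merge each one-qubit operator into the last two-qubit gate
preceding it on that qubit, if there is one. We call the resulting two-qubit
operators \emph{pieces}. Up to scalars, the number of possible pieces on a given
pair of qubits is at most a constant $c_2$. The remaining one-qubit operators can
be moved to the beginning, and there are at most $c_1^N$ choices for them.

Define the \emph{level} of a piece to be $1$ if it shares no qubit with an
earlier piece, and otherwise to be one more than the maximum level of an earlier
piece sharing a qubit with it. Pieces of equal level act on disjoint pairs.
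Sorting the pieces by level keeps the order of any two pieces sharing a qubit, so
it does not change their product. Thus it suffices to count the sequences
$F_1,\ldots,F_d$, where $F_i$ is the set of pieces of level~$i$.

There are $2^t$ sequences of positive integers with sum at most $t$. Fix one,
say $t_1,\ldots,t_d$, and suppose that $\abs{F_i}=t_i$ for all $i$. The number of
choices for $F_1$ is at most
\[
\frac{(c_2N^2)^{t_1}}{t_1!}=\frac{N^{t_1}}{t_1!}(c_2N)^{t_1}
\le e^N(c_2N)^{t_1}.
\]
Suppose that $F_i$ is given. Every piece of $F_{i+1}$ acts on one of the $2t_i$
qubits used by $F_i$, and we mark one such qubit for each piece. There are at most
$4^{t_i}$ choices for the set of marked qubits, and at most $c_2N$ choices for the
piece at each of them. So there are at most $4^{t_i}(c_2N)^{t_{i+1}}$ choices for
$F_{i+1}$. In total, there are at most $(ec_1)^N(8c_2N)^t$ operators.
\end{proof}

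\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Take $m$ from Proposition~\ref{prop:block}, and partition $V(G)$ into
$h=\lceil n/m\rceil$ blocks of size at most $m$. Then $q_G$ is the sum of one
bilinear form for each pair of blocks and at most $nm$ monomials inside blocks.
We apply Proposition~\ref{prop:block} to the bilinear forms one after another,
using the same working qubits, and we spend one CZ gate on each monomial. Since
$m\le n/\log^2n$ and $L\le2\log n$, the number of two-qubit gates used for the
phase of $q_G$ is at most
\begin{equation}\label{eq:cost}
\binom h2(1+O(\eta))\frac{m^2}{L}+nm\le(1+O(\eta))\frac{n^2}{2L}.
\end{equation}
With Hadamard gates on $V(G)$ at the beginning and on the working qubits at the
end, this circuit prepares $\ket{G+sK_1}$.

For the lower bound, fix $s$ and put
\[
D=n^2/2,\qquad t=\lfloor(1-\eta)D/L\rfloor,\qquad N=\min\{n+s,n+2t\}.
\]
Then $t$ and $N$ are $O(n^2/\log n)$, and so $\log N\le L$. Suppose that
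$\Gamma_s(G)\le t$, and choose a branch of an optimal circuit with nonzero output.
Its two-qubit gates meet at most $2t$ working qubits. Every other working qubit
contributes only a tensor factor to the operator of the branch and can be
omitted. So there is a branch on $N$ qubits with at most $t$ two-qubit gates whose
operator maps $\ket{0^N}$ to $\ket G\otimes\ket\phi$ with $\ket\phi\ne0$. This
operator determines $G$. By Proposition~\ref{prop:count}, the number of graphs
arising in this way is at most
\begin{equation}\label{eq:count}
c^N(cN)^t\le2^{(1-\eta)D+O(n^2/\log n)}.
\end{equation}
There are $2^{D-n/2}$ graphs, and $\eta D\ge n^2\log\log n/(2\log n)$. Hence the
graphs counted in \eqref{eq:count} form a fraction of at most $2^{-n^2/\log n}$.
The pair $(t,N)$ is the same for all $s\ge n^2$, so it takes at most $n^2+1$
values as $s$ varies. Since $(n^2+1)2^{-n^2/\log n}\le2^{-n}$, almost all graphs
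satisfy the lower bound for every $s$.

The last assertion follows because $L=\log n$ for $s=0$, and the maximum value
of $L$ is $2\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $S=\left(\begin{smallmatrix}A&B\\C&C'\end{smallmatrix}\right)$ be the
symplectic matrix of the operator. Its first $n$ columns describe the generators
of a stabilizer state. Aaronson and Gottesman~\cite{AG} showed that Hadamard
gates on a suitable set of qubits make the $X$-part of such generators
nonsingular. So we may assume that $A$ is nonsingular. Since $S$ is symplectic,
$A^tC$ and $AB^t$ are symmetric and $A^tC'+C^tB=I$. Therefore $CA^{-1}$ and
$A^{-1}B$ are symmetric, and
\[
S=\begin{pmatrix}I&0\\CA^{-1}&I\end{pmatrix}
\begin{pmatrix}A&0\\0&(A^t)^{-1}\end{pmatrix}
\begin{pmatrix}I&A^{-1}B\\0&I\end{pmatrix}.
\]

The first factor is realized by the phase of $q_G$, where $G$ is given by the
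off-diagonal entries of $CA^{-1}$, together with gates $\operatorname{diag}(1,i)$
for the nonzero diagonal entries. The third factor has the same form after
conjugation by Hadamard gates on all $n$ qubits. So \eqref{eq:cost} bounds the
cost of each of these two factors.

The second factor is realized by $\ket x\mapsto\ket{Ax}$. The matrix $A$ is a
product of a permutation matrix, a lower unitriangular matrix and an upper
unitriangular matrix. The permutation needs at most $3n$ CNOT gates. For a lower
unitriangular matrix $R$, take $m$ from Proposition~\ref{prop:block} and cut $x$
into $h=\lceil n/m\rceil$ consecutive blocks $x^{(1)},\ldots,x^{(h)}$ of size at
most $m$. Let $R_{ij}$ be the corresponding blocks of $R$. For $i=h,h-1,\ldots,1$,
we first replace $x^{(i)}$ by $R_{ii}x^{(i)}$, using one CNOT gate for each nonzero
off-diagonal entry. Then we add $R_{ij}x^{(j)}$ to the $i$-th block for each $j<i$.
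This addition is the phase of $(x^{(i)})^tR_{ij}x^{(j)}$ conjugated by Hadamard
gates on the $i$-th block. Thus \eqref{eq:cost} also bounds the cost of
$\ket x\mapsto\ket{Rx}$, and upper unitriangular matrices are treated
symmetrically. After a final Pauli correction, we have implemented the operator
at cost at most $4(1+O(\eta))n^2/(2L)+3n$, as required.

For the lower bound, we repeat the previous proof with $D=2n^2$. The operator of
a branch with $\ket\phi\ne0$ determines the Clifford operator implemented, and so
\eqref{eq:count} bounds the number of Clifford operators of cost at most $t$.
There are at least $2^D$ Clifford operators, and the conclusion follows as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Let $G$ be an $n$-vertex graph and let $m=\lfloor n/\log^2n\rfloor$. Partition
$V=V(G)$ into $h=\lceil n/m\rceil$ blocks of size at most $m$. For each pair of
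blocks, take the expansion of their bilinear form given by
Proposition~\ref{prop:expansion}.

We build a graph $H$, starting from $V$ and the edges of $G$ inside blocks. For
each of these expansions $F$ and each form $f$ occurring in $F$, we add two new
adjacent vertices $u_f$ and $u'_f$, and we join $u'_f$ to the vertices of $V$ which
are variables of $f$. For each $(f,g)\in F$, we add the edge $u_fu_g$. Different
expansions use different new vertices. An expansion $F$ of weight $w$ contributes
at most $\abs F+2w$ edges, and so
\[
\abs{E(H)}\le nm+\binom h2(1+O(\eta))\frac{m^2}{2\log n}
\le(1+O(\eta))\frac{n^2}{4\log n}.
\]

Let $T$ be the set of all vertices $u_f$ and let $T'$ be the set of all vertices
$u'_f$. In Lemma~\ref{lem:pivot}, we have $Q=0$, and the columns of $P$ are the
coefficient vectors of the forms. Hence
\[
PBP^t=\sum_F\sum_{(f,g)\in F}(fg^t+gf^t),
\]
which is the adjacency matrix of the edges of $G$ between different blocks.
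Therefore $G=H/(T'\cup T)$ is a pivot-minor of $H$.

Finally, if $G$ is a vertex-minor of a graph $H'$, then
$\Gamma(G)\le\Gamma(H')\le\abs{E(H')}$. So the lower bound follows from
Theorem~\ref{thm:main1}.
\end{proof}

\section{Graphs of small rank-width}\label{sec:rw}
For $n$-vertex graphs of rank-width at most $r$, Davies and Jena~\cite{DJ} proved
that the CZ-distance is at most $(2^{2^{r+1}}+1)n$. Kumabe, Mori and
Yoshimura~\cite{KMY} obtained the bound $O(rn)$ without working qubits. They also
showed that, for $r\le\lceil n/3\rceil$, some of these graphs have CZ-complexity
$\Omega(rn/\log n)$. The first part of the following theorem closes this gap when
$r\ge n^\delta$ for a fixed $\delta>0$. By the second part, for fixed $r$ and large
$n$, the number of gates per vertex is $O(r^\varepsilon)$ for every
$\varepsilon>0$.

\begin{THM}\label{thm:rw}
Let $2\le r\le n$, and let $G$ be an $n$-vertex graph of rank-width at most $r$.
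\begin{enumerate}
\item $\CZ(G)=O(rn/\log r)$.
\item For every $\varepsilon\in(0,1)$, we have
$\Gamma(G)=O\bigl(rn/\min\{r,\sqrt{\log n}\}^{1-\varepsilon}\bigr)$, where the
implied constant depends only on $\varepsilon$.
\end{enumerate}
\end{THM}

We first cut $G$ into parts of size $O(r)$. The graph $H$ below is a coarse
version of the rank-expansion in~\cite{KO}.

\begin{LEM}\label{lem:parts}
Let $r\ge1$, and let $G$ be a graph of rank-width at most $r$ with $n\ge1$
vertices.
\begin{enumerate}
\item The state $\ket G$ is obtained from $\ket{0^n}$ by at most
$\lceil n/r\rceil$ Clifford operators, each acting on at most $4r$ qubits.
\item The graph $G$ is isomorphic to $H/Z$ for some graph $H$ and
$Z\subseteq V(H)$ such that $V(H)$ is partitioned into at most $\lceil n/r\rceil$
parts of size at most $5r$, with at most $n$ edges between different parts.
\end{enumerate}
\end{LEM}
\begin{proof}
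We argue by induction on $n$. If $n\le4r$, then one operator and one part
suffice. Suppose that $n>4r$. Root a rank-decomposition of width at most $r$ at a
leaf, and take a lowest edge having at least $2r$ leaves below it. The set $X$ of
these leaves satisfies $2r\le\abs X\le4r$. Let $Y=V(G)\setminus X$ and $A=A(G)$.
Choose $U\subseteq X$ indexing a basis of the row space of $A[X,Y]$. Then
$\abs U\le r$, and there is an $X\times U$ matrix $P$ with
\[
P[U]=I\quad\text{and}\quad A[X,Y]=P\,A[U,Y].
\]
The induced subgraph $G'=G[U\cup Y]$ has at most $n-r$ vertices, and we apply the
induction hypothesis to it.

For (1), let $z=P^tx_X$. The map $x_X\mapsto(z,x_{X\setminus U})$ is linear and
invertible, and $x_X^tA[X,Y]x_Y=z^tA[U,Y]x_Y$. So
\[
q_G(x)+q_{G'}(z,x_Y)=q_{G[X]}(x_X)+q_{G[U]}(z)
\]
is a polynomial of degree at most $2$ in $x_X$ alone. Starting from $\ket{G'}$,
with the qubits of $X\setminus U$ in state $\ket0$, we apply Hadamard gates on
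$X\setminus U$, the inverse of the linear map, and the phase of this polynomial.
This is a single Clifford operator on $X$, and the result is $\ket G$.

For (2), we may write $G'=H'/Z'$ with $H'$ as in the statement. We obtain $H$ from
$H'$ by adding one new part, consisting of a copy $X'$ of $X$ and a copy $U'$ of
$U$, such that
\[
A(H)[X']=A[X]+P\,A[U]\,P^t,\qquad A(H)[X',U']=P,\qquad A(H)[U']=0,
\]
and by joining each vertex of $U$ to its copy in $U'$. The first of these matrices
is symmetric with zero diagonal, so $H$ is a graph. The new part has at most $5r$
vertices, and at most $r$ edges leave it. No new vertex has a neighbor in $Z'$, and
so $H/Z'$ is obtained from $G'$ by adding the same vertices and edges. We apply
Lemma~\ref{lem:pivot} to $H/Z'$ with $T'=U'$ and $T=U$. The resulting adjacency
matrix has the block $A[X]$ on $X'$, the block $P\,A[U,Y]=A[X,Y]$ between $X'$ and
$Y$, and the block $A[Y]$ on $Y$. Hence $H/(Z'\cup U'\cup U)$ is isomorphic to $G$.
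\end{proof}

When $n$ is large, the same small matrices occur in many parts, and we can treat
their occurrences together. We need the following theorem on rectangular matrix
multiplication. In the usual notation, it says that $\omega(1,1,k)-k$ tends to $1$
as $k\to\infty$.

\begin{THM}[Lotti and Romani~\cite{LR}]\label{thm:LR}
For every $\varepsilon>0$, there is a positive integer $k$ such that the product
of a $b\times b$ matrix and a $b\times b^k$ matrix over $\F$ can be computed by a
bilinear algorithm with $O(b^{k+1+\varepsilon})$ arithmetic operations.
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:rw}]
By Theorem~\ref{thm:main2} with $s=0$, each operator in Lemma~\ref{lem:parts}(1)
needs $O(r^2/\log r)$ CZ gates. This proves (1).

For (2), take $H$ from Lemma~\ref{lem:parts}(2). Since $\Gamma(G)\le\Gamma(H)$, it
suffices to implement the phase of $q_H$. We may assume that $n\ge16$. Let
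$b=\min\{r,\lfloor\sqrt{\log n}/2\rfloor\}$, and divide each part of $H$ into
$O(r/b)$ groups of size at most $b$. The edges between two groups of one part give
a term $x^tMy$, where $M$ is a $b\times b$ matrix after padding with zeros. The
edges inside a group give such a term with $y=x$ and $M$ strictly upper triangular.
Thus $q_H$ is the sum of $O(rn/b^2)$ such terms and at most $n$ monomials. Each
monomial needs one CZ gate.

Take $k$ from Theorem~\ref{thm:LR}. There are $2^{b^2}\le n^{1/4}$ possible
matrices $M$. So we can divide the terms into $O(rn/b^{k+2}+n^{1/4})$ batches, each
consisting of at most $b^k$ terms with the same matrix $M$.

Consider one batch. Once $M$ is fixed, the algorithm of Theorem~\ref{thm:LR}
computes all vectors $My$ of the batch by $O(b^{k+1+\varepsilon})$ additions. We
perform each addition by two CNOT gates into a fresh working qubit, and we copy
each output into a working qubit of its own. Then at most $b^{k+1}$ CZ gates
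between these outputs and the qubits of the vectors $x$ implement the phase of the
sum of the batch. Finally we undo the CNOT gates. Since $b\le r$ and
$b\le\sqrt{\log n}$, the total cost is
\[
n+O\bigl((rn/b^{k+2}+n^{1/4})\,b^{k+1+\varepsilon}\bigr)
=O(rn/b^{1-\varepsilon}).\qedhere
\]
\end{proof}

\end{document}
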